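\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{\mathbf{EA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\TI}{\mathcal{TI}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rfn}{\operatorname{Rfn}}
\newcommand{\Prov}{\operatorname{Pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Min}{\operatorname{Min}}

\title{Finite basis schemes and iterated local reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over Peano arithmetic ($\PA$), Freund has shown that local $\Sigma^0_2$-reflection is equivalent to the scheme which provides a finite basis for each computably enumerable set of binary trees. We extend this theorem to all infinite well partial orders with a verified maximal order type, to all levels of the arithmetical hierarchy, and to elementary arithmetic as base theory. If the maximal order type has leading term~$\omega^{1+\xi}$, then the finite basis scheme is equivalent to $\xi+1$ iterations of local reflection. A variant of the scheme captures full local reflection over~$\PA$. We also describe an extensional invariant that separates these schemes, so that their independence can be proved without G\"odel's second incompleteness theorem. Finally, we characterize the finite basis scheme for graph minors as a reflection principle, without reference to its maximal order type.
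\end{abstract}

\maketitle

\section{Summary of results}

We determine the strength of parameter-free finite basis schemes for well partial orders. This section states the results and relates them to earlier work. Section~\ref{sect:found} adds some foundational remarks, and the proofs occupy the rest of the paper.

Let $X$ be a partial order with an elementary presentation. For a formula~$\varphi(x)$, the statement that $\{x\in X\,|\,\varphi(x)\}$ has a finite basis is
\[
\K_X\varphi:\equiv\exists^{\operatorname{fin}}_{a\subseteq X}\big(\forall_{x\in a}\varphi(x)\land\forall_{y\in X}(\varphi(y)\to\exists_{x\in a}\,x\leq_Xy)\big).
\]
The scheme $\K\Sigma^-_{n+1}(X)$ consists of these sentences for $\Sigma^0_{n+1}$-formulas~$\varphi$ without parameters. Similarly, $\TI(\lambda,\Pi^-_{n+1})$ is transfinite induction up to~$\lambda$ for $\Pi^0_{n+1}$-formulas without parameters. A sentence is $j$-provable in a theory~$\bT$ if it follows from $\bT$ and a true $\Pi^0_j$-sentence. We write $\Prov^j_{\bT}$ for the formalization of this notion, and $\Rfn^j_{\bT}(\Sigma^0_{n+2})$ for the scheme $\Prov^j_{\bT}(\tau)\to\tau$, where $\tau$ ranges over $\Sigma^0_{n+2}$-sentences. For $j=0$ this is ordinary local reflection, and we may omit the superscript.

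Our starting point is a theorem of A.~Freund~\cite[Theorem~7.3]{freund} on the order~$\mathcal B$ of finite binary trees under embeddability:
\begin{equation}\label{eq:freund}
\PA+\K\Sigma^-_1(\mathcal B)\,\equiv\,\PA+\TI(\varepsilon_0,\Pi^-_1)\,\equiv\,\PA+\Rfn_{\PA}(\Sigma^0_2).
\end{equation}
It rests on the fact that $\varepsilon_0$ is both the proof theoretic ordinal of~$\PA$ and the maximal order type of~$\mathcal B$, i.\,e.~the largest order type of a linear extension~\cite{djp}. We will see that \eqref{eq:freund} is one case of a correspondence that holds at every infinite ordinal.

Fix a number $n\geq0$. For a theory~$\bS$, the iterations of local reflection are given by
\begin{equation}\label{eq:prog}
\bS_\xi\,\equiv\,\bS+\bigcup_{\eta\prec\xi}\Rfn^n_{\bS_\eta}(\Sigma^0_{n+2}),
\end{equation}
so that $\bS_0\equiv\bS$. Let $\bS$ be elementary arithmetic ($\EA$) and $\kappa=\omega$, or let $\bS$ be $\PA$ and $\kappa=\varepsilon_0$; Definition~\ref{def:scale} admits further pairs. Assume that the maximal order type of $X$ has leading term $\kappa\cdot\omega^\xi$, up to a finite factor. Assume also that this is verified in the usual way, by a quasi embedding and a reification (Definition~\ref{def:verified}). Our main result, Theorem~\ref{thm:main}, asserts
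\begin{equation}\label{eq:main}
\EA+\K\Sigma^-_{n+1}(X)\,\equiv\,\EA+\TI(\kappa\cdot\omega^\xi,\Pi^-_{n+1})\,\equiv\,\EA+\Rfn^n_{\bS_\xi}(\Sigma^0_{n+2}).
\end{equation}
In particular we have $\bS+\K\Sigma^-_{n+1}(X)\equiv\bS_{\xi+1}$. For $\kappa=\omega$, every infinite ordinal has a leading term of the given form. For $X=\mathcal B$, $\bS=\PA$ and $n=\xi=0$, we obtain~\eqref{eq:freund} over the base theory~$\EA$. As another example, the scheme for Dickson's lemma in dimension~$k$ amounts to exactly $k$ iterations of reflection over~$\EA$. Neither half of the verification can be dropped (Remark~\ref{rmk:necessary}).

We prove three further results. The first concerns ordinary provability at higher levels, in place of $n$-provability. In particular, full local reflection over~$\PA$ is equivalent to a scheme which says that a definable set of binary trees has a finite basis if it has a non-empty computably enumerable subset (Corollary~\ref{cor:trees}).

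Secondly, we associate a class of functions with each theory, and we show that the class for $\bS_\xi$ is level $\kappa\cdot\omega^\xi$ of the Ershov hierarchy relative to~$\emptyset^{(n)}$ (Theorem~\ref{thm:invariant}). It follows that the schemes in~\eqref{eq:main} become strictly stronger as the leading term grows.

Thirdly, let $\mathcal G$ be the order of finite graphs under the minor relation, and let $\mathcal G_m$ consist of the graphs without a $K_m$-minor. Theorem~\ref{thm:graphs} asserts
\[
\PA+\K\Sigma^-_{n+1}(\mathcal G)\,\equiv\,\PA+\Rfn^n_{\mathbf G}(\Sigma^0_{n+2})\quad\text{for}\quad\mathbf G:=\PA+\bigcup_{m}\K\Sigma^-_{n+1}(\mathcal G_m).
\]
This does not use or determine the maximal order type of~$\mathcal G$.

Besides~\eqref{eq:freund}, several earlier results are close to~\eqref{eq:main}. The connection between reflection and transfinite induction with parameters is due to G.~Kreisel and A.~L\'evy~\cite{kl}. L.~Beklemishev~\cite{bek99} has characterized parameter-free $\Pi^0_{n+1}$-induction by relativized local reflection, which corresponds to the ordinal~$\omega$. For $n=0$, R.~Kaye, J.~Paris and C.~Dimitracopoulos~\cite{kpd} have shown that the least element principles for the orders $\omega^k$ form a proper hierarchy. T.~Arai~\cite{arai} has matched these principles with nested applications of a rule of Beklemishev and A.~Visser~\cite{bv}. The latter authors have also axiomatized the $\Sigma^0_k$-consequences of the fragments of~$\PA$ by iterated reflection (see also~\cite{kb}). Local reflection is related to induction up to definable elements in~\cite{cfl}.

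Our main tool is a witnessing result, Proposition~\ref{prop:run}. For $n=0$, Arai~\cite{arai} has proved results of this kind for $\EA$ and for the fragments of~$\PA$, and he has used them to locate the provably $\Delta^0_2$ sets in the Ershov hierarchy. We need a version that covers additional parameter-free axioms and can be verified in $\EA$ uniformly in the proof. Its backtracking argument is familiar from the epsilon substitution method (cf.~\cite{avigad}). The passages between finite bases and induction, as well as the step from reflection to induction, adapt Freund's arguments.

\section{Foundational remarks}\label{sect:found}

The scheme $\K\Sigma^-_1(\mathcal B)$ adds no provably total functions to~$\PA$. For this reason, its independence cannot be established by a comparison of growth rates. Freund~\cite[Section~2]{freund} suggests that no comparable invariant is available for $\Sigma^0_2$-statements. He points out that the only known independence proof goes through the second incompleteness theorem.

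There is such an invariant if we consider schemes rather than single sentences. Call a function pointwise total in~$\bT$ if its graph has a $\Sigma^0_2$-definition $\varphi$ such that $\bT$ proves $\exists_y\varphi(\overline x,y)$ for each number~$x$. Like provable totality, this property depends on the function only. It is not affected by true $\Pi^0_2$-axioms such as the Paris-Harrington principle, nor by a single true $\Sigma^0_2$-axiom. However, an infinite scheme can affect it, because the witnesses for its instances may be hard to find. We will see that the pointwise total functions of~$\PA$ are those that can be approximated with a mind change counter below~$\varepsilon_0$. The finite basis scheme raises this bound to $\varepsilon_0\cdot\omega$. Independence then follows by a plain diagonal argument.

The weak base theory in~\eqref{eq:main} is also of some foundational interest. It shows that the finite basis scheme for binary trees does not draw its strength from a prior acceptance of~$\PA$. Together with elementary arithmetic, it already yields all $\Sigma^0_2$-theorems of~$\PA$, as well as its consistency.

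\section{Least element principles in elementary arithmetic}

The language of $\EA$ contains a symbol for~$2^x$, and we take $\EA$ to be given by a single $\Pi^0_1$-axiom. All theories extend $\EA$ and have an elementary set of axioms. A result that is labelled by a theory is provable in that theory. We refer to~\cite{hp} for general background and to~\cite[Section~2]{kb} for $j$-provability and the fixed point definition of~\eqref{eq:prog}. Specifically, we put
\[
\Prov^j_{\bT}(\tau):\equiv\exists_z\big(\Tr_j(z)\land\Prov_{\bT}(\Tr_j(\dot z)\to\tau)\big),
\]
where $\Tr_j$ is the truth definition for $\Pi^0_j$-sentences (and $\Tr_0(z)$ is $z=z$). Provably in $\EA$, each true instance of a $\Sigma^0_{j+1}$-formula is $j$-provable.

Ordinals are terms from a fixed elementary notation system for an epsilon number above~$\varepsilon_0$, which extends the usual system for~$\varepsilon_0$. We assume that the passage to and from Cantor normal forms is elementary. We also assume that $\EA$ proves the basic laws of ordinal arithmetic, including those for finite powers and for the natural sum~$\oplus$. The standard term systems for the ordinals~$\varepsilon_\Lambda$ have these properties, so that no computable ordinal is excluded.

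The number $n$ remains fixed. Let $U(e,x,c)$ be a $\Pi^0_n$-formula such that
\[
x\in W_e:\equiv\exists_c\,U(e,x,c)
\]
is a universal $\Sigma^0_{n+1}$-formula. An index $e$ for a given definition, and an $\EA$-proof that it is correct, are elementary in the definition and its parameters. We abbreviate
\begin{align*}
\sigma(t)&:\equiv\exists_x\,x\notin W_t,\\
\Min(\delta,e)&:\equiv\exists_{\gamma\prec\delta}\,\gamma\in W_e\to\exists_{\gamma\prec\delta}(\gamma\in W_e\land\forall_{\gamma'\prec\gamma}\,\gamma'\notin W_e).
\end{align*}
Up to an elementary translation, the $\Sigma^0_{n+2}$-sentences are the sentences~$\sigma(\overline t)$. In the same way, and by contraposition, we identify $\TI(\delta,\Pi^-_{n+1})$ with the set of sentences $\Min(\overline\delta,\overline e)$. The sentence $\forall_e\Min(\overline\delta,e)$ expresses induction with parameters.

Since collection is not available, we need a convention for finite lists. Consider a $\Sigma^0_{n+1}$-formula $\exists_c\chi(a,c)$, where $\chi$ is~$\Pi^0_n$. A list of its instances, for $a_0,\dots,a_{i}$, is called \emph{certified} if there is a coded sequence of witnesses $c_l$ with $\chi(a_l,c_l)$ for all~$l\leq i$. This is a $\Sigma^0_{n+1}$-property. Provably in~$\EA$, it is preserved when we delete entries or insert a single true instance.

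\begin{lemma}[$\EA$]\label{lem:min}
Consider an ordinal $\delta$ and a number $m>0$. Write $\delta\otimes m$ for the natural sum of $m$ copies of~$\delta$.
\begin{enumerate}[label=(\alph*)]
\item There is an index $d$, elementary in $\delta$ and~$m$, such that $\Min(\delta\otimes m+1,d)$ implies $\forall_{e<m}\Min(\delta,e)$.
\item Each instance of $\TI(\delta\cdot m,\Pi^-_{n+1})$ is provable in $\EA+\TI(\delta,\Pi^-_{n+1})$.
\item The sentence $\forall_e\Min(\overline m,e)$ has an $\EA$-proof of elementary size.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $W_d$ consist of the sums $\gamma_0\oplus\dots\oplus\gamma_{m-1}$ with $\gamma_e\preceq\delta$ for which the list of statements ``$\gamma_e=\delta$ or $\gamma_e\in W_e$'' is certified. This set contains $\delta\otimes m$. Take a list with minimal sum. No ordinal in $W_e$ lies below~$\gamma_e$, as we could otherwise exchange one entry and lower the sum. Hence if $W_e$ contains an ordinal below~$\delta$, then we have $\gamma_e\prec\delta$, and $\gamma_e$ is the least ordinal in~$W_e$.

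(b) Apply the given scheme to the sets $\{\gamma\prec\delta\,|\,\delta\cdot i+\gamma\in W_e\}$ for $i<m$, and distinguish cases according to the first of them that is non-empty.

(c) Distinguish cases according to the first of the ordinals $0,\dots,m-1$ in~$W_e$.
\end{proof}

The following definition records what we need to know about the theory~$\bS$.

\begin{definition}\label{def:scale}
Let $\kappa$ have the form $\omega^{\omega^\alpha}$. A theory $\bS$ has \emph{scale}~$\kappa$ if $\EA$ proves that $\bS$ and $\EA+\{\forall_e\Min(\overline\beta,e)\,|\,\beta\prec\kappa\}$ have the same $\Pi^0_{n+3}$-theorems.
\end{definition}

The next result is essentially classical. We give a proof because we need its formalization in~$\EA$.

\begin{proposition}\label{prop:scale}
The theories $\EA$ and $\PA$ have scale $\omega$ and $\varepsilon_0$, respectively.
\end{proposition}
\begin{proof}
The first claim holds by Lemma~\ref{lem:min}(c). Gentzen's proofs of induction up to the ordinals $\beta\prec\varepsilon_0$ have elementary size~\cite{gentzen}, which yields one inclusion for~$\PA$.

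For the other inclusion we follow the proof of~\cite[Proposition~5.1]{freund}, but with parameters. We use W.~Buchholz' notations for infinite derivations~\cite{buchholz}, which are locally correct provably in primitive recursive arithmetic. Put $\omega_0=1$ and $\omega_{i+1}=\omega^{\omega_i}$. Embedding and cut elimination yield an elementary function $b\geq1$ with the following property: if $p$ is a $\PA$-proof of~$\tau(y)$, then each instance $\tau(\overline y)$ has a cut-free derivation of height below~$\omega_{b(p)}$. The bound does not depend on~$y$, since the substitution of a numeral changes neither the shape nor the cut rank of~$p$.

Argue in $\mathbf{I\Sigma}_{n+1}$. Assume $\forall_e\Min(\omega_{b(p)},e)$, let $\tau(y)$ be a $\Sigma^0_{n+2}$-formula with proof~$p$, and suppose that $\tau(\overline y)$ is false. We show the following by induction on $\alpha\prec\omega_{b(p)}$: if a sequent has a cut-free derivation of height~$\alpha$, and if its members other than $\tau(\overline y)$ are $\Pi^0_{n+1}$-sentences, then one of these members is true. By collection this statement is~$\Pi^0_{n+1}$, so that the induction is available. A rule that introduces $\tau(\overline y)$ preserves the statement, because its side formula is a false $\Pi^0_{n+1}$-sentence. All other rules preserve it by the Tarski conditions. The sequent $\{\tau(\overline y)\}$ now yields a contradiction.

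The previous paragraph is a single proof, in which $p$ and $\tau$ are free variables. Working in~$\EA$, we can substitute numerals for them. We can then append the verification that $p$ is a proof, as well as the Tarski biconditional for~$\tau$. Since $\forall_e\Min(\omega,e)$ implies $\mathbf{I\Sigma}_{n+1}$, we obtain a proof of $\forall_y\tau(y)$ in $\EA+\forall_e\Min(\overline{\omega_{b(p)}},e)$.
\end{proof}

From now on, $\bS$ is a theory with scale~$\kappa$. We abbreviate
\[
\lambda_\xi:=\kappa\cdot\omega^\xi\qquad\text{and}\qquad\bT_\xi:=\bS+\bigcup_{\delta\prec\lambda_\xi}\TI(\delta,\Pi^-_{n+1}).
\]
Lemma~\ref{lem:min}(b) yields $\bT_{\xi+1}\equiv\bS+\TI(\lambda_\xi,\Pi^-_{n+1})$. A \emph{normal proof} consists of a tuple $(\beta,\delta,d,t)$, called its data, and a proof of $\sigma(\overline t)$ in
\[
\EA+\forall_e\Min(\overline\beta,e)+\Min(\overline\delta,\overline d).
\]

\begin{lemma}[$\EA$]\label{lem:normal}
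If $\bT_\xi$ proves $\sigma(\overline t)$, then there is a normal proof with data $(\beta,\delta,d,t)$, for some $\beta\prec\kappa$, $\delta\prec\lambda_\xi$ and~$d$.
\end{lemma}
\begin{proof}
Pick $\delta'\prec\lambda_\xi$ and $m$ such that all axioms outside of $\bS$ in the given proof follow from $\forall_{e<\overline m}\Min(\overline{\delta'},e)$. By Lemma~\ref{lem:min}(a) they follow from one sentence $\Min(\overline\delta,\overline d)$, by proofs of elementary size. Here $\delta=\delta'\otimes m+1$ lies below~$\lambda_\xi$, as the latter is an infinite power of~$\omega$. Now $\Min(\overline\delta,\overline d)\to\sigma(\overline t)$ amounts to a $\Pi^0_{n+3}$-theorem of~$\bS$. Apply Definition~\ref{def:scale} and take the largest $\beta$ that is used.
\end{proof}

\section{Evaluating Herbrand refutations}

In this section we turn a normal proof of $\sigma(\overline t)$ into a $\Sigma^0_{n+1}$-set of ordinals. If this set has a least element, then we can read off a number outside of~$W_t$.

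For a pair $z=\langle\gamma,c\rangle$ we write $|z|=\gamma$. Let $C(\alpha,e,z)$ be a $\Pi^0_n$-formula which expresses that $z=\langle\gamma,c\rangle$ satisfies $\gamma=\alpha$ or $\gamma\prec\alpha\land U(e,\gamma,c)$. Over $\EA$, the statement $\Min(\alpha,e)$ is equivalent to $\exists_z\forall_yM(\alpha,e,z,y)$ with
\[
M(\alpha,e,z,y):\equiv C(\alpha,e,z)\land\big(C(\alpha,e,y)\to|z|\preceq|y|\big).
\]
Introduce a constant $\mathsf w$ and unary function symbols $\mathsf m$ and $\mathsf c$. A normal proof shows that the axiom of $\EA$ and the equality axioms for the language of arithmetic are inconsistent with
\begin{equation}\label{eq:skolem}
\forall_yM(\overline\delta,\overline d,\mathsf w,y),\qquad\forall_{e,y}M(\overline\beta,e,\mathsf m(e),y),\qquad\forall_xU(\overline t,x,\mathsf c(x)).
\end{equation}
We treat equality as an ordinary relation symbol. No equality axioms for the new symbols are needed.

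Next, we remove the inner quantifiers. Write the formulas $C$, $U$ and $|z|\preceq|y|$, as well as the matrix of the axiom of~$\EA$, in terms of $\neg$, $\land$ and~$\exists$. Each of their subformulas $\chi$ is equivalent to a $\Sigma^0_n$- or $\Pi^0_n$-formula. Replace it by a relation symbol~$R_\chi$, and add the axioms that define $R_\chi$ from the symbols for the immediate subformulas. The only defining axioms that are not universal have the form $R_{\exists_y\chi}(\vec x)\to\exists_yR_\chi(\vec x,y)$. We Skolemize them with function symbols~$\mathsf s_\chi$. The result is a finite set $\Gamma(\beta,\delta,d,t)$ of universal sentences in a fixed finite language. It depends on the data through the four numerals only.

\begin{definition}[$\EA$]
A \emph{Herbrand list} consists of data $(\beta,\delta,d,t)$ and a sequence $s_0,\dots,s_k$ of distinct closed terms and atomic sentences, such that
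\begin{enumerate}[label=(\roman*)]
\item we have $s_0=\mathsf w$, and each entry is preceded by its arguments,
\item those instances of $\Gamma(\beta,\delta,d,t)$ in which only listed atomic sentences occur are jointly unsatisfiable in propositional logic.
\end{enumerate}
The \emph{bound} of the list is the ordinal $(\beta+2)^k\cdot(\delta+1)$.
\end{definition}

For $\beta\prec\kappa$ and $\delta\prec\lambda_\xi$, the bound lies below~$\lambda_\xi$. Indeed, the form of $\kappa$ ensures $(\beta+2)^k\cdot\kappa=\kappa$ and hence $(\beta+2)^k\cdot\lambda_\xi=\lambda_\xi$.

Put $2_0=1$ and $2_{i+1}=2^{2_i}$. The statement that $2_i$ exists is~$\Sigma^0_1$, and $\EA$ proves that it passes from $i$ to~$i+1$.

\begin{lemma}\label{lem:herbrand}
For a suitable elementary function $q$, the following is provable in~$\EA$: If $p$ is a normal proof and $2_{q(p)}$ exists, then there is a Herbrand list with the same data.
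\end{lemma}
\begin{proof}
The passage from $p$ to a refutation of $\Gamma(\beta,\delta,d,t)$ is elementary. Now we apply Herbrand's theorem. Its proof by cut elimination can be carried out in~$\EA$ when the usual iterated exponential bound exists (see~\cite[Section~V.5]{hp}).
\end{proof}

We evaluate the entries of a Herbrand list one after the other. A term that begins with $\mathsf w$ or $\mathsf m$ receives a candidate for the minimum, which may turn out to be wrong.

\begin{definition}[$\EA$]\label{def:run}
A \emph{run} of a Herbrand list is a sequence $v_0,\dots,v_i$ with $0\leq i\leq k$ for which the following list of conditions is certified. We call $v_l$ the value of~$s_l$, and we write $\vec a$ or $a$ for the values of the arguments of~$s_l$. The condition for $l\leq i$ depends on the head symbol of~$s_l$:
\begin{enumerate}[label=(\roman*)]
\item For a function symbol $F$ of arithmetic, it is $v_l=F(\vec a)$.
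\item For $\mathsf s_\chi$, it is $\exists_y\chi(\vec a,y)\to\chi(\vec a,v_l)$.
\item For $\mathsf w$ it is $C(\delta,d,v_l)$, and for $\mathsf m$ it is $C(\beta,a,v_l)$.
\item For $\mathsf c$, it is $U(t,a,v_l)$.
\item For a relation symbol, it says that $v_l\in\{0,1\}$ is the truth value of the corresponding formula of arithmetic at~$\vec a$.
\end{enumerate}
The \emph{rank} of the run is $(\beta+2)^k\cdot\rho_0+(\beta+2)^{k-1}\cdot\rho_1+\dots+\rho_k$, with digits
\[
\rho_l=\begin{cases}
|v_l|&\text{if $l\leq i$ and $s_l$ has head symbol $\mathsf w$ or $\mathsf m$},\\
0&\text{for all other $l\leq i$},\\
\beta+1&\text{if $l>i$}.
\end{cases}
\]
The \emph{output} is $v_l$ if we have $i<k$ and $s_{i+1}=\mathsf c(s_l)$. Otherwise it is~$0$.
\end{definition}

There are finitely many head symbols, and each condition is a Boolean combination of $\Pi^0_n$-formulas. Hence the conditions are instances of one $\Sigma^0_{n+1}$-formula, and being a run is a $\Sigma^0_{n+1}$-property. We include truth values in the run because $\EA$ cannot form the required truth assignment when~$n>0$.

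\begin{proposition}[$\EA$]\label{prop:run}
Each Herbrand list has a run, and the ranks of its runs lie below its bound. If a run has minimal rank, then its output does not lie in~$W_t$.
\end{proposition}
\begin{proof}
The single value $v_0=\langle\delta,0\rangle$ is a run. In any run we have $\rho_0\preceq\delta$, as well as $\rho_l\prec\beta+2$ for $l>0$. Thus ranks lie below the bound, and they are ordered lexicographically by their digits.

Let $v_0,\dots,v_i$ have minimal rank. Aiming at a contradiction, assume $i=k$. Then the run contains a coded truth assignment for all listed atomic sentences. This assignment falsifies some instance of $\Gamma(\beta,\delta,d,t)$. By (i) and a bounded induction, each listed numeral has its intended value. By (i), (ii) and~(v), the assignment satisfies the instances of the axiom of~$\EA$, of the equality axioms and of the defining axioms. This is checked separately for each of these finitely many axioms. Conditions (iii) and (iv) account for the first conjunct of $M$ and for the last sentence in~\eqref{eq:skolem}.

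So an instance of the second conjunct of $M$ must fail. Hence there is a term $s_l$ with head symbol $\mathsf w$ or~$\mathsf m$, and a value $y$ with $|y|\prec|v_l|$ that satisfies condition~(iii) for~$s_l$ in place of~$v_l$. This condition refers to no value beyond $v_0,\dots,v_{l-1}$ and~$y$. Therefore $v_0,\dots,v_{l-1},y$ is a run. It has the same digits before position~$l$ and a smaller digit at~$l$, against minimality.

We thus have $i<k$. The run cannot be extended, since an extension would lower the digit at position~$i+1$. However, conditions (i), (ii) and (v) can always be met, and the value $\langle\beta,0\rangle$ meets condition~(iii) for~$\mathsf m$. So $s_{i+1}$ has the form~$\mathsf c(s_l)$, and no number $c$ satisfies $U(t,v_l,c)$. This means that the output $v_l$ lies outside of~$W_t$.
\end{proof}

\begin{corollary}\label{cor:cons}
The theories $\bS+\TI(\lambda_\xi,\Pi^-_{n+1})$ and $\EA+\TI(\lambda_\xi,\Pi^-_{n+1})$ prove the same $\Sigma^0_{n+2}$-sentences.
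\end{corollary}
\begin{proof}
If the first theory proves $\sigma(\overline t)$, then Lemmas~\ref{lem:normal} and~\ref{lem:herbrand} yield a standard Herbrand list for $t$ with bound below $\lambda_{\xi+1}=\lambda_\xi\cdot\omega$. By Lemma~\ref{lem:min}(b), the second theory proves that this list has a run of minimal rank. Hence it proves~$\sigma(\overline t)$.
\end{proof}

\section{From transfinite induction to reflection, and back}\label{sect:rfn}

We first compare induction up to $\lambda_\xi$ with reflection over~$\bT_\xi$. Then we identify the latter theory with~$\bS_\xi$. The following variants of our schemes will correspond to $j$-provability for any~$j\leq n$.

\begin{definition}\label{def:anchored}
Let $\varphi$ range over $\Sigma^0_{n+1}$-formulas and $\psi$ over $\Sigma^0_{j+1}$-formulas, both without parameters. The schemes $\TI^j(\lambda,\Pi^-_{n+1})$ and $\K^j\Sigma^-_{n+1}(X)$ consist of the sentences
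\begin{gather*}
\exists_{\gamma\prec\lambda}\psi(\gamma)\to\text{``there is a least ordinal that satisfies $\varphi\lor\psi$''},\\
\exists_{x\in X}\psi(x)\to\K_X(\varphi\lor\psi),
\end{gather*}
respectively.
\end{definition}

For $j=n$ we can take $\psi=\varphi$, which shows that the variants are equivalent to the original schemes.

\begin{proposition}\label{prop:ti-rfn}
For $j\leq n$ and any $\xi$ we have
\[
\EA+\TI^j(\lambda_\xi,\Pi^-_{n+1})\,\equiv\,\EA+\Rfn^j_{\bT_\xi}(\Sigma^0_{n+2}).
\]
For $j=n$ it is provable in $\EA$ that, for all~$\xi$, each axiom of either theory is a theorem of the other.
\end{proposition}
\begin{proof}
We first work in the theory on the left and assume that $\sigma(\overline t)$ is $j$-provable in~$\bT_\xi$. Let $t[z]$ be an index of $\{x\in W_t\,|\,\Tr_j(z)\}$, so that $\sigma(t[z])$ is equivalent to $\Tr_j(z)\to\sigma(t)$. Call a normal proof or a Herbrand list \emph{relevant} if its data have the form $(\beta,\delta,d,t[z])$ with $\beta\prec\kappa$, $\delta\prec\lambda_\xi$ and~$\Tr_j(z)$. This is a $\Sigma^0_{j+1}$-property without parameters. By Lemma~\ref{lem:normal} there is a relevant normal proof.

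To obtain a Herbrand list, we consider the non-empty $\Sigma^0_{j+1}$-set
\[
\{i\,|\,\text{there is a relevant normal proof $p$ such that $i\leq q(p)$ and $2_{q(p)-i}$ exists}\}.
\]
In view of $\omega\preceq\lambda_\xi$ it has a least element. This element is~$0$, since the set contains $i$ whenever it contains~$i+1$. So Lemma~\ref{lem:herbrand} yields a relevant Herbrand list.

Let $\psi$ define the set of bounds of relevant lists, and let $\varphi$ define the set of ranks of runs of relevant lists. These formulas are $\Sigma^0_{j+1}$ and $\Sigma^0_{n+1}$, respectively. They have no parameters, because we have not selected a particular list. As $\psi$ holds for an ordinal below~$\lambda_\xi$, there is a least ordinal that satisfies $\varphi\lor\psi$. Each bound exceeds a rank, so this ordinal is the rank of a run of some relevant list. In particular, the run has minimal rank for that list. Proposition~\ref{prop:run} yields $\sigma(t[z])$ for a number $z$ with $\Tr_j(z)$, and $\sigma(t)$ follows.

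Now we work in the theory on the right. Take $\varphi$ and $\psi$ as in Definition~\ref{def:anchored}, and assume $\psi(\gamma)$ with $\gamma\prec\lambda_\xi$. Then $\psi(\overline\gamma)$ is $j$-provable. Moreover, $\bT_\xi$ has the axiom $\Min(\overline{\gamma+1},\overline e)$ for an index $e$ of $\varphi\lor\psi$. Hence it is $j$-provable in $\bT_\xi$ that a least ordinal satisfies $\varphi\lor\psi$. This is a $\Sigma^0_{n+2}$-sentence that does not involve~$\gamma$. By reflection it is true.

Finally, let $j=n$. Both arguments can be read as single $\EA$-proofs with free variables. The first derives $\Prov^n_{\bT_\xi}(\sigma(\dot t))\to\sigma(t)$ from two statements $\Min(\lambda_\xi,e)$, with indices $e$ that are elementary in $\xi$ and~$t$. The second derives $\Min(\lambda_\xi,e)$ from reflection for one statement $\sigma(t)$, where $t$ is elementary in~$e$. To get the last claim of the proposition, we substitute numerals into these proofs.
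\end{proof}

Since $\EA$ does not prove induction on~$\xi$, we use L\"ob's theorem in its place. This technique is due to U.~Schmerl~\cite{schmerl} (see also~\cite{bek03}).

\begin{proposition}[$\EA$]\label{prop:iterate}
For all $\xi$, the theories $\bS_\xi$ and $\bT_\xi$ have the same theorems.
\end{proposition}
\begin{proof}
Let $A$ be the claim, which is a $\Pi^0_2$-sentence. By L\"ob's theorem it suffices to derive $\Prov_{\EA}(A)\to A$. We may use $\Sigma^0_1$-collection, which is $\Pi^0_2$-conservative over~$\EA$ (cf.~\cite[Section~IV.1]{hp}). In its presence, we only need to show that each axiom of either theory is provable in the other.

Assume $\Prov_{\EA}(A)$. For each $\eta$, it follows that $\EA$ proves the equivalence of $\Prov^n_{\bS_\eta}$ and $\Prov^n_{\bT_\eta}$. By Proposition~\ref{prop:ti-rfn}, the schemes $\Rfn^n_{\bS_\eta}(\Sigma^0_{n+2})$ and $\TI(\lambda_\eta,\Pi^-_{n+1})$ are thus derivable from each other over~$\EA$. Since $\eta\prec\xi$ implies $\lambda_\eta\prec\lambda_\xi$, each axiom of $\bS_\xi$ is provable in~$\bT_\xi$.

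Conversely, consider an axiom $\Min(\overline\delta,\overline e)$ with $\delta\prec\lambda_\xi$. For $\delta\prec\kappa$ it is a theorem of~$\bS$. Otherwise, the Cantor normal form of $\delta$ yields $\eta\prec\xi$ and $m$ with $\delta\prec\lambda_\eta\cdot m$. Then the axiom is provable in $\bS_\xi$ by Lemma~\ref{lem:min}(b).
\end{proof}

\section{From ordinals to well partial orders}

A finite sequence $x_0,\dots,x_k$ in $X$ is bad if there are no indices $i<l$ with $x_i\leq_Xx_l$. A reification assigns ordinals to the non-empty bad sequences, in such a way that proper extensions receive smaller ordinals.

\begin{definition}\label{def:verified}
An elementary partial order $X$ has \emph{verified leading term}~$\lambda_\xi$ if there are elementary functions $f$ and $g$, a $\Sigma^0_1$-definable function~$r$ and a number $m$ such that
\begin{enumerate}[label=(\alph*)]
\item $\EA$ proves that $f$ maps $\lambda_\xi$ into $X$, that $g(f(\gamma))=\gamma$, and that $f(\gamma)\leq_Xf(\gamma')$ implies $\gamma\preceq\gamma'$, for all $\gamma,\gamma'\prec\lambda_\xi$,
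\item $\bS$ proves that $r$ is a total reification of $X$ with values below $\lambda_\xi\cdot m$.
\end{enumerate}
If this holds with $m=1$, then $X$ has \emph{verified maximal order type}~$\lambda_\xi$.
\end{definition}

The two conditions entail that $X$ is a well partial order with maximal order type between $\lambda_\xi$ and $\lambda_\xi\cdot m$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\bS$ have scale~$\kappa$. If $X$ has verified leading term $\lambda_\xi=\kappa\cdot\omega^\xi$, then we have
\[
\EA+\K\Sigma^-_{n+1}(X)\,\equiv\,\EA+\TI(\lambda_\xi,\Pi^-_{n+1})\,\equiv\,\EA+\Rfn^n_{\bS_\xi}(\Sigma^0_{n+2})
\]
and $\bS+\K\Sigma^-_{n+1}(X)\equiv\bS_{\xi+1}$. If $X$ has verified maximal order type $\lambda_\xi$, then we also have
\[
\EA+\K^j\Sigma^-_{n+1}(X)\,\equiv\,\EA+\TI^j(\lambda_\xi,\Pi^-_{n+1})\,\equiv\,\EA+\Rfn^j_{\bS_\xi}(\Sigma^0_{n+2})
\]
for each $j\leq n$.
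\end{theorem}
\begin{proof}
In both lines, the second equivalence holds by Propositions~\ref{prop:ti-rfn} and~\ref{prop:iterate}. The claim about $\bS_{\xi+1}$ follows from the first line, in view of $\bS_{\xi+1}\equiv\bT_{\xi+1}$.

To derive induction from the finite basis property, consider a non-empty set $Z\subseteq\lambda_\xi$ with a parameter-free $\Sigma^0_{n+1}$-definition. Its image $f[Z]$ has a definition of the same kind, and hence a finite basis~$a\neq\emptyset$. Since $g$ is elementary, $\EA$ can pick $x\in a$ with minimal~$g(x)$. We have $g(x)\in Z$. For any $\gamma\in Z$ there is an $x'\in a$ with $f(g(x'))=x'\leq_Xf(\gamma)$, which yields $g(x)\preceq g(x')\preceq\gamma$. So $g(x)$ is the minimum of~$Z$. The same argument applies to the schemes with superscript~$j$, as images under $f$ preserve unions and $\Sigma^0_{j+1}$-definability.

For the converse, let $\chi$ be a $\Sigma^0_{n+1}$-formula without parameters. Write $\K^*\chi$ for the statement that $\chi$ has a finite basis $x_0,\dots,x_{k-1}$ for which the list of instances $\chi(x_i)$ is certified. This is a $\Sigma^0_{n+2}$-sentence that implies~$\K_X\chi$. Let $V$ be the $\Sigma^0_{n+1}$-set of values $r(s)$, where $s$ ranges over the non-empty bad sequences that are certified in the same sense. The theory $\bS$ proves:
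\begin{equation}\label{eq:V}
\text{If $V$ is empty or has a least element, then $\K^*\chi$ holds.}
\end{equation}
Indeed, in the first case the empty set is a basis. In the second case, take $s$ with minimal~$r(s)$. Any $y\in X$ with $\chi(y)$ lies above an entry of~$s$, since we could otherwise append it and lower the value of~$r$.

By \eqref{eq:V} and Lemma~\ref{lem:min}(b), the sentence $\K^*\chi$ is provable in $\bS+\TI(\lambda_\xi,\Pi^-_{n+1})$. Corollary~\ref{cor:cons} allows us to replace $\bS$ by~$\EA$. This completes the first line.

For the second line we have $m=1$ and $\chi=\varphi\lor\psi$. Work in $\EA+\Rfn^j_{\bT_\xi}(\Sigma^0_{n+2})$ and assume $\exists_{x\in X}\psi(x)$. This assumption is $j$-provable. By~(b), the $\Sigma^0_{j+1}$-sentence
\[
\exists_{x\in X}\exists_{\gamma\prec\lambda_\xi}\big(\psi(x)\land r(\langle x\rangle)=\gamma\big)
\]
is then $j$-provable in~$\bS$, and so it is true by reflection. For a witness~$\gamma$, it is $j$-provable that $\overline\gamma$ lies in~$V$. Using~\eqref{eq:V} and induction up to $\gamma+1$, we see that $\K^*\chi$ is $j$-provable in~$\bT_\xi$. A second application of reflection yields~$\K^*\chi$.
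\end{proof}

\begin{corollary}\label{cor:trees}
For all $j\leq n$ we have
\[
\EA+\K^j\Sigma^-_{n+1}(\mathcal B)\,\equiv\,\EA+\TI^j(\varepsilon_0,\Pi^-_{n+1})\,\equiv\,\EA+\Rfn^j_{\PA}(\Sigma^0_{n+2}).
\]
In particular, $\bigcup_n\K^0\Sigma^-_{n+1}(\mathcal B)$ is equivalent over $\EA$ to full local reflection for~$\PA$.
\end{corollary}
\begin{proof}
Take $\bS=\PA$ and $\xi=0$. A primitive recursive reification of $\mathcal B$ into $\varepsilon_0$ is verified in $\PA$ in~\cite[Corollary~6.14]{freund}. Let $f(0)$ be the tree with one node. For $\omega^\alpha+\gamma$ in Cantor normal form, let $f(\omega^\alpha+\gamma)$ have the immediate subtrees $f(\alpha)$ and~$f(\gamma)$. Both $f$ and its inverse are elementary, and $f$ reflects the order by~\cite[Lemma~4.2]{freund}. The induction in the proof of that lemma involves subterms of the two given ordinals only, so that it is available in~$\EA$.
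\end{proof}

\begin{corollary}
For $k\geq1$ and the componentwise order on $\mathbb N^k$, the theory $\EA+\K\Sigma^-_{n+1}(\mathbb N^k)$ is equivalent to the $k$-th iterate~$\EA_k$.
\end{corollary}
\begin{proof}
Take $\bS=\EA$ and $\xi=k-1$. Let $f$ map $\omega^{k-1}\cdot a_1+\dots+a_k$ to $(a_1,\dots,a_k)$. To describe the standard reification, we call a subset of $\mathbb N^k$ a box if it arises by fixing some coordinates. Along a bad sequence we maintain a list of boxes, starting with~$\mathbb N^k$. When a point $a$ arrives, we replace each box that contains it by all boxes that result when one further coordinate $i$ is fixed at a value below~$a_i$. The list has elementary size, and it covers all points that can extend the sequence. Hence the natural sum of the ordinals $\omega^{\dim Q}$, over all listed boxes~$Q$, decreases at each step from its initial value~$\omega^k$.
\end{proof}

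\begin{remark}\label{rmk:necessary}
One might hope that Theorem~\ref{thm:main} holds for any elementary well partial order with the right maximal order type. This fails, by variants of the well-known pathological orders of Kreisel and Beklemishev (see~\cite{bek00}).

First, let $X$ consist of the trees in $\mathcal B$ whose code is not larger than any $\PA$-proof of a contradiction. Then $X$ is equal to $\mathcal B$, and condition~(b) holds. But $\PA+\neg\operatorname{Con}(\PA)$ proves that $X$ is finite, and hence each instance~$\K_X\varphi$. So these instances do not imply $\operatorname{Con}(\PA)$ over~$\PA$, let alone reflection.

Secondly, given a consistent theory~$\bT$, extend $\mathcal B$ by an isolated point for each number that exceeds a $\bT$-proof of a contradiction. Again the order is equal to~$\mathcal B$, and now condition~(a) holds. But the existence of a finite basis for the whole order implies $\operatorname{Con}(\bT)$, however strong $\bT$ may be.
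\end{remark}

\section{An extensional invariant}

We now make the discussion from Section~\ref{sect:found} precise, for arbitrary~$n$. The second notion in the following definition is a version of Ershov's hierarchy~\cite{ershov} for functions. Apart from the translation between $\bT_\xi$ and $\bS_\xi$, nothing in this section relies on Section~\ref{sect:rfn}. In particular, we use neither L\"ob's theorem nor the second incompleteness theorem.

\begin{definition}
A function $F:\mathbb N\to\mathbb N$ is \emph{pointwise total} in~$\bT$ if its graph has a $\Sigma^0_{n+2}$-definition $\varphi$ such that $\exists_y\varphi(\overline x,y)$ is $n$-provable in $\bT$ for each~$x$. It is \emph{$\lambda$-approximable} if there is a partial $\emptyset^{(n)}$-computable function $G$ with the following property: for each $x$ there is a $\gamma\prec\lambda$ such that $G(x,\gamma)$ is defined, and we have $F(x)=G(x,\gamma)$ for the least such~$\gamma$.
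\end{definition}

\begin{theorem}\label{thm:invariant}
Let $\Psi$ be a computably enumerable set of true $\Pi^0_{n+2}$-sentences, possibly empty. A function is pointwise total in $\bT_\xi+\Psi$ if and only if it is $\lambda_\xi$-approximable.
\end{theorem}
\begin{proof}
Assume that $F$ is pointwise total with definition $\exists_z\varphi_0(x,y,z)$, where $\varphi_0$ is~$\Pi^0_{n+1}$. Given~$x$, we use the oracle $\emptyset^{(n)}$ to search for a proof of $\exists_{y,z}\varphi_0(\overline x,y,z)$ from $\bT_\xi+\Psi$ and a true $\Pi^0_n$-sentence. The axioms outside of $\bT_\xi$ can be combined into a true sentence $\forall_z\chi(z)$, where $\chi$ is~$\Sigma^0_{n+1}$. Compute an index $t$ with
\[
W_t=\{\langle y,z\rangle\,|\,\chi(z)\land\neg\varphi_0(x,y,z)\}.
\]
Then $\bT_\xi$ proves $\sigma(\overline t)$, and any pair outside of $W_t$ has first component~$F(x)$. By Lemmas~\ref{lem:normal} and~\ref{lem:herbrand} we can find a Herbrand list for $t$ with bound below~$\lambda_\xi$. To compute $G(x,\gamma)$, search for a run of this list with rank~$\gamma$, and return the first component of its output. By Proposition~\ref{prop:run}, the function $G$ is as required.

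Conversely, assume that $G$ witnesses that $F$ is $\lambda_\xi$-approximable. Then the graph of $F$ has the $\Sigma^0_{n+2}$-definition
\[
\varphi(x,y):\equiv\exists_{\gamma\prec\lambda_\xi}\big(G(x,\gamma)=y\land\forall_{\gamma'\prec\gamma}\text{``$G(x,\gamma')$ is undefined''}\big).
\]
Given $x$, pick $\gamma\prec\lambda_\xi$ such that $G(x,\gamma)$ is defined. This $\Sigma^0_{n+1}$-fact is $n$-provable. An instance of $\TI(\gamma+1,\Pi^-_{n+1})$ now yields $\exists_y\varphi(\overline x,y)$.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $X$ have verified leading term~$\lambda_\xi$. Then the pointwise total functions of $\bS+\K\Sigma^-_{n+1}(X)$ are the $(\lambda_\xi\cdot\omega)$-approximable ones. For $\Psi$ as above, $\bT_\xi+\Psi$ does not prove all instances of $\K\Sigma^-_{n+1}(X)$. If $Y$ has verified leading term~$\lambda_\eta$, then $\bS+\K\Sigma^-_{n+1}(Y)$ contains $\K\Sigma^-_{n+1}(X)$ precisely when $\xi\preceq\eta$.
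\end{corollary}
\begin{proof}
The first equivalence in Theorem~\ref{thm:main} yields $\bS+\K\Sigma^-_{n+1}(X)\equiv\bT_{\xi+1}$, and hence the first claim. For the other claims, it suffices to find a function that is $(\lambda_\xi+1)$-approximable but not $\lambda_\xi$-approximable. Let $G_0,G_1,\dots$ be the usual enumeration of the partial $\emptyset^{(n)}$-computable functions. Put $G(x,\lambda_\xi)=0$ and $G(x,\gamma)\simeq G_x(x,\gamma)+1$ for $\gamma\prec\lambda_\xi$. This approximates a total function~$F$. If $G_x$ was a $\lambda_\xi$-approximation of~$F$, we would get $F(x)=F(x)+1$.
\end{proof}

For $\bS=\PA$ and $n=\xi=0$ we have $\bT_0\equiv\PA$. So we have obtained the promised independence proof for $\K\Sigma^-_1(\mathcal B)$.

\begin{remark}
For the unprovability of $\K\Sigma^-_{n+1}(X)$ in $\bT_\xi$, it is enough that the properties in Definition~\ref{def:verified}(a) are true. Indeed, we can include them in~$\Psi$, and then the finite basis scheme implies $\TI(\lambda_\xi,\Pi^-_{n+1})$ as before. Thus the scheme for the first order in Remark~\ref{rmk:necessary} is unprovable in~$\PA$, even though it does not imply~$\operatorname{Con}(\PA)$.
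\end{remark}

\section{The finite basis scheme for graph minors}

In this section we take $\bS=\PA$ and work over $\PA$, so that collection and iterated exponentiation are available. In place of a reification, we use a closure property of the minor relation. Let $Y_m$ be the set $\{0,\dots,m\}\times\mathcal G_m$, where $(e,G)\leq(e',G')$ means that $e=e'$ and that $G$ is a minor of~$G'$.

\begin{lemma}[$\PA$]\label{lem:graphs}
For $m\geq2$ there is a function $E:Y_m\times\varepsilon_0\to\mathcal G$, primitive recursive uniformly in~$m$, such that $E(y,\gamma)\leq_{\mathcal G}E(y',\gamma')$ implies $y\leq y'$ and $\gamma\preceq\gamma'$.
\end{lemma}
\begin{proof}
For a finite rooted tree $T$ with immediate subtrees $T_1,\dots,T_k$, we recursively put $o(T)=\omega^{o(T_1)}\oplus\dots\oplus\omega^{o(T_k)}$. Cantor normal forms yield a tree $T(\gamma)$ with $o(T(\gamma))=\gamma$. The contraction of an edge replaces a summand $\omega^\alpha$ by~$\alpha$, so that it does not increase~$o(T)$. If a tree $S$ is a minor of~$T$, with the root of $T$ in the branch set of the root of~$S$, then $S$ arises by contractions alone. In this case we thus have $o(S)\preceq o(T)$.

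The cone over a graph is obtained by adding a vertex that is adjacent to all others. If the cone over $G$ is a minor of the cone over~$G'$, then $G$ is a minor of~$G'$. To see this, delete the branch set that contains the new vertex, if there is one, and note that the cone over $G$ still contains $G$ after any one vertex is removed. Let $G^+$ arise from $G$ by taking the cone three times. It is connected and contains a cycle. For $G\in\mathcal G_m$ it has no $K_a$-minor, where $a:=m+3$.

We define $E((e,G),\gamma)$ as the graph with the following three components: the clique $K_{3a-e}$, with the root of $T(\gamma)$ identified with one of its vertices; the clique $K_{a+e}$; and the graph~$G^+$.

Consider a model of this graph as a minor of $E((e',G'),\gamma')$. Neither of the two cliques is modelled in~$(G')^+$. Each of their $4a$ branch sets meets a cycle, and hence one of the two cliques of the host graph. These have $4a$ vertices in total. So each of the branch sets contains exactly one of these vertices, and none is left over. In view of $3a-e>a+e'$, the larger clique is modelled in the first component. That component has fewer than $4a$ clique vertices, so the smaller clique is modelled in the second one. We get $3a-e\leq3a-e'$ and $a+e\leq a+e'$, which means $e=e'$.

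Without its two cliques, the host graph consists of $(G')^+$ and a forest. Thus $G^+$ is modelled in $(G')^+$, and $G$ is a minor of~$G'$. Finally, assume $\gamma\succ0$. The vertices of $T(\gamma)$ other than the root are modelled in $T(\gamma')$ without its root. The branch set of the root is connected, is adjacent to one of their branch sets, and has exactly one clique vertex. Hence it lies in $T(\gamma')$ and contains the root. This yields $\gamma\preceq\gamma'$.
\end{proof}

Recall that $\mathbf G$ extends $\PA$ by axioms which state that $W_e\cap\mathcal G_m$ has a finite basis, for all numerals $e$ and~$m$.

\begin{theorem}\label{thm:graphs}
We have $\PA+\K\Sigma^-_{n+1}(\mathcal G)\,\equiv\,\PA+\Rfn^n_{\mathbf G}(\Sigma^0_{n+2})$.
\end{theorem}
\begin{proof}
We first work in the theory on the right and derive an instance $\K_{\mathcal G}\varphi$. We may assume that $\varphi$ holds for some graph~$H$, say with $m$ vertices. Then $\varphi(\overline H)$ is $n$-provable. Each graph outside of $\mathcal G_m$ has $H$ as a minor. So we get a basis for $\varphi$ if we add $H$ to a basis for its restriction to~$\mathcal G_m$. Thus the $\Sigma^0_{n+2}$-sentence $\K_{\mathcal G}\varphi$ is $n$-provable in~$\mathbf G$, and it holds by reflection.

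Now we work in the theory on the left. Assume that a $\Sigma^0_{n+2}$-sentence $\tau$ is $n$-provable in~$\mathbf G$. Then there are numbers $m\geq2$ and $z$ with $\Tr_n(z)$, as well as a $\PA$-proof $p$ of
\[
\Tr_n(\overline z)\land\forall_{e<\overline m}\text{``$W_e\cap\mathcal G_{\overline m}$ has a finite basis''}\to\tau.
\]
Take the triple $(m,z,p)$ with least code. It has a $\Sigma^0_{n+1}$-definition without parameters, so that we may use it in instances of the finite basis scheme. Put
\[
A=\{(e,G)\in Y_m\,|\,e<m\text{ and }G\in W_e\}\cup\{(m,K_1)\}.
\]
We define a bad sequence $y_0,y_1,\dots$ in~$A$, which may break off. At each step, take the least pair of an element that keeps the sequence bad and a witness for its membership in~$A$. The relation $y_i=y$ is~$\Sigma^0_{n+1}$, and $y_0$ is defined. If the sequence breaks off, then its entries form a basis of~$A$, and they yield bases of all sets $W_e\cap\mathcal G_m$ with $e<m$. This is provable in~$\PA$. Hence for each~$i$ there is a $\PA$-proof of
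\[
\neg\Tr_n(\overline z)\lor\text{``$y_{\overline{i+1}}$ is defined''}\lor\tau.
\]
Write this $\Sigma^0_{n+2}$-sentence as~$\sigma(\overline{t_i})$. By Lemmas~\ref{lem:normal} and~\ref{lem:herbrand} with $\xi=0$, there are Herbrand lists for $t_i$ with bound below~$\varepsilon_0$. Let $R_i\neq\emptyset$ be the set of ranks of all runs of such lists. The set
\[
\{E(y_i,\gamma)\,|\,\text{$y_i$ is defined and $\gamma\in R_i$}\}\subseteq\mathcal G
\]
has a $\Sigma^0_{n+1}$-definition without parameters. It thus has a finite basis, with elements $E(y_{i(l)},\gamma_l)$, where $\gamma_l\in R_{i(l)}$. Let $i$ be the largest of the indices~$i(l)$.

If $y_{i+1}$ was defined, Lemma~\ref{lem:graphs} would yield $y_{i(l)}\leq y_{i+1}$ for some~$l$, even though the sequence is bad. So $y_{i+1}$ is undefined. Similarly, for any $\gamma\in R_i$ there is an $l$ with $y_{i(l)}\leq y_i$ and $\gamma_l\preceq\gamma$, and badness enforces $i(l)=i$. Hence the least $\gamma_l$ with $i(l)=i$ is the minimum of~$R_i$. Proposition~\ref{prop:run} yields~$\sigma(t_i)$. Since the first two disjuncts are false, we obtain~$\tau$.
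\end{proof}

The theory $\mathbf G$ is sound, by the graph minor theorem of N.~Robertson and P.~Seymour~\cite{rs}. Theorem~\ref{thm:graphs} shows that its consistency follows from $\K\Sigma^-_{n+1}(\mathcal G)$. Hence the finite basis scheme for all graphs is strictly stronger than the union of its restrictions to the classes~$\mathcal G_m$.

\end{document}
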